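\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\classP}{{\sf P}}
\newcommand{\classNP}{{\sf NP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\title{The Approximability of Aggregation Scheduling\\ in Unit Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study minimum-latency aggregation scheduling in wireless
  networks. Each node of a unit disk graph sends one message towards a
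  sink, after it has received all messages addressed to it. A message
  is lost if a second sender is in range of its receiver. Minimizing
  the number of time slots has been known to be \classNP-hard since
  2005. The known algorithms come within a constant factor of the
  optimum only up to an additive term of the maximum degree $\Delta$.
  Whether there is a constant-factor approximation has remained open.

  We answer this question in the negative. Unless $\classP=\classNP$,
  the problem on $n$ nodes cannot be approximated within $\log^c n$
  for any constant $c$. Under the Exponential Time Hypothesis, it
  cannot be approximated within $n^{c/\log\log n}$ for some $c>0$.
  Both bounds follow from a deterministic reduction from Label Cover
  that preserves the gap up to a square root.

  On the positive side, we give a deterministic algorithm with
  approximation ratio $O(\min\{\sqrt{\Delta},\sqrt{n/\log n}\})$. The
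  best previous ratio was $O(1+\Delta/\log n)$.
\end{abstract}

\section{Introduction}

A basic task of a sensor network is to report a summary of its
measurements, such as their sum or their maximum, to a base station.
There is no need to forward every measurement for this purpose. A node
can wait for the values of some of its neighbors, combine them with
its own, and pass on a single message. This is called \emph{data
aggregation}. It uses one transmission per node, but it may take a
long time, since transmissions have to wait for each other and
nearby transmissions collide.

In the most widely used model, the network is a set $V$ of $n\ge 2$
points in the plane with rational coordinates. Two nodes are
\emph{adjacent} if their Euclidean distance is at most $1$, and the
resulting \emph{unit disk graph} is assumed to be connected. Time is
divided into slots. A message is received if no other sender of the
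same slot is in range of the receiver. This leads to the following
problem, introduced by Chen, Hu, and Zhu~\cite{Chen2005}.

\begin{problem}[Minimum-Latency Aggregation Scheduling, MLAS]
\label{prob:mlas}
  Given $V$ and a sink $s\in V$, choose for each node $v\ne s$ an
  adjacent node $\pi(v)$ and a slot $t(v)\in[T]=\{1,\dots,T\}$ such
  that
  \begin{enumerate}
  \item $t(v)<t(\pi(v))$ whenever $\pi(v)\neq s$, and
  \item $\|u-\pi(v)\|>1$ whenever $u\ne v$ and $t(u)=t(v)$.
  \end{enumerate}
  The objective is to minimize the latency $T$.
\end{problem}

We write $\OPT$ for the minimum latency, $\Delta$ for the maximum
degree, and $R$ for the largest hop distance from the sink. Schedules
of latency $O(R)+\Delta$ can be computed
efficiently~\cite{Huang2007,Wan2009}. As $R\le\OPT$, they are referred
to as nearly constant approximations. However, $\Delta$ is no lower
bound on $\OPT$, not even up to a constant factor. Many senders that
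are close to each other can transmit at once if each has a receiver
just outside the range of the others. It has remained open whether
the additive term can be avoided, that is, whether MLAS has a
constant-factor approximation.

\subsection{Our contribution}

We show that no such approximation exists. For every constant $c$, it
is \classNP-hard to approximate MLAS within a factor of $\log^c n$.
The bound becomes $2^{\log^{1-\delta}n}$ for every $\delta>0$ if
\classNP{} has no quasi-polynomial algorithms, and
$n^{\Omega(1/\log\log n)}$ under the Exponential Time Hypothesis. To
our knowledge, no superconstant lower bound was known for unit disk
graphs.

Our arguments concern the sets of transmissions that can share a
slot.

\begin{definition}[feasible set]
\label{def:feasible}
  A \emph{link} is an ordered pair $(x,y)$ of adjacent nodes, with
  \emph{tail} $x$ and \emph{head} $y$. Links $(x,y)$ and $(x',y')$ are
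  \emph{compatible} if $\|x-y'\|>1$ and $\|x'-y\|>1$. A set of links
  is \emph{feasible} if any two of its links are compatible.
\end{definition}

The lower bounds come from a reduction from Label Cover. It places
tiny clusters of nodes along a staircase whose steps have almost unit
length. A feasible set that crosses a horizontal step is confined to
one column of a cluster, and one that crosses a vertical step is
confined to one row. We let columns and rows represent labels, so that
a cluster at a corner tests constraints. The main difficulty is that a
schedule has to serve all nodes, including those that represent wrong
labels. We overcome it by repeating the tests many times along the
staircase. The tests must be passed one after another, whereas the
nodes for wrong labels can be served in all clusters in parallel. A
pseudorandom assignment of constraints to nodes limits what a schedule
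can gain by pipelining.

We complement the lower bounds by a deterministic algorithm that
computes a schedule of latency
$O(R+\sqrt{\Delta\cdot\OPT}\,\log(R+1))$. Its approximation ratio is
$O(\sqrt\Delta)$ and also $O(\sqrt{n/\log n})$. In comparison, the
latency bound $O(R)+\Delta$ yields a ratio of $O(1+\Delta/\log n)$,
which is $O(n/\log n)$ in terms of $n$. The algorithm relies on an
ordering of the links under which compatibility is locally
transitive.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:feasible} restates the
problem in reversed time and shows how to find large feasible sets.
The algorithm follows in Section~\ref{sec:algorithm}. The lower bounds
are proved in Section~\ref{sec:hardness}, which can be read directly
after Section~\ref{sec:reverse}.

\subsection{Related Work}

Chen et al.~\cite{Chen2005} prove that MLAS is \classNP-hard and give
a $(\Delta-1)$-approximation. Huang et al.~\cite{Huang2007} obtain
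latency $23R+\Delta-18$, and Wan et al.~\cite{Wan2009} improve this to
$15R+\Delta-4$ and to $(1+o(1))R+\Delta$. The latter paper also treats
the variant in which the interference range exceeds the communication
range by a fixed factor larger than $1$, and gives constant-factor
approximations for it. Our results show that this does not extend to
the original case of equal ranges. The large literature on heuristics
and distributed protocols is surveyed in~\cite{Bagaa2014}.

The work closest to ours is by Gandhi, Halld\'orsson, Konrad,
Kortsarz, and Oh~\cite{Gandhi2020}, who study the same problem in
other graph classes. For general graphs, they prove
$n^{1-\varepsilon}$-hardness and give an
$\tilde O(\sqrt{\bar d n})$-approximation, where $\bar d$ is the
average degree. For interval graphs, they give an
$O(\log n)$-approximation. Their lower bound does not apply to unit
disk graphs.

Aggregation has also been studied under SINR constraints. Lam et
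al.~\cite{Lam2011} show a logarithmic lower bound on the approximation
ratio in general metrics. Halld\'orsson and
Mitra~\cite{Halldorsson2012} show that latency $O(\log n)$ is always
achievable in the plane with unrestricted power control. Radio
broadcast, in which one transmission can serve many receivers, has a
constant-factor approximation in unit disk graphs~\cite{Gandhi2003}.

Several of our tools have well-known precedents. Transitive
orientations are used for coloring unit disk graphs strip by
strip~\cite{Graf1998}. Balancing the number of clusters against their
size underlies the broadcast algorithm of Kortsarz and
Peleg~\cite{Kortsarz1995}. In the reduction, we use the standard
decoding of label lists by random choice and the low discrepancy of
the inner product (Lindsey's lemma, see~\cite{Chor1988}). The hardness
of Label Cover is taken from~\cite{Arora1998,Raz1998,Dinur2014}.

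\section{Feasible Sets of Links}
\label{sec:feasible}

\subsection{Reversing Time}
\label{sec:reverse}

As is common for this problem (cf.~\cite{Gandhi2020}), we let time run
backwards, so that information spreads from the sink. From now on, a
\emph{schedule} is a sequence $M_1,\dots,M_T$ of feasible sets, one
for each \emph{round}. At the beginning, only $s$ is \emph{informed}.
In round $t$, the head of a link in $M_t$ becomes informed if its tail
was informed before this round. The schedule is \emph{complete} if it
informs all nodes.

Subsets of feasible sets are feasible. Hence, in a complete schedule,
we may keep for each node $v\neq s$ only the link that first informs
it. We call the result \emph{reduced}. The links of a reduced schedule
form a spanning tree directed away from $s$, and the rounds strictly
increase along each directed path.

\begin{observation}
\label{obs:reverse}
  The minimum length of a complete schedule is $\OPT$, and a complete
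  schedule can be turned into a solution of the same latency in
  polynomial time. Moreover, $\OPT\ge\max\{R,\log_2 n\}$.
\end{observation}

\begin{proof}
  Solutions of Problem~\ref{prob:mlas} correspond to reduced schedules
  by using the link $(\pi(v),v)$ in round $T+1-t(v)$. Information
  travels one edge per round, so $\OPT\ge R$. Compatible links have no
  common endpoint, so the number of informed nodes at most doubles in
  each round.
\end{proof}

Note also that a feasible set stays feasible if all of its links are
reversed.

\subsection{Ordering the Links}

Consider links whose tails lie strictly on one side of a line and
whose heads lie strictly on the other side. We identify the line with
$\mathbb{R}$ and denote by $c(e)$ the point where the segment of link
$e$ crosses it. We write $e\prec e'$ if $e$ and $e'$ are compatible
and $c(e)<c(e')$.

\begin{lemma}
\label{lem:order}
  The relation $\prec$ is transitive, and a set of such links is
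  feasible if and only if it is a chain.
\end{lemma}

\begin{proof}
  The segments of compatible links $(x,y)$ and $(x',y')$ are disjoint.
  Otherwise, the triangle inequality at a common point would give
  $\|x-y'\|+\|x'-y\|\le\|x-y\|+\|x'-y'\|\le2$. So two links are
  compatible exactly if they are comparable, and only transitivity
  remains to be shown.

  Let $e_1\prec e_2\prec e_3$ with $e_i=(x_i,y_i)$, and suppose that
  $e_1$ and $e_3$ are not compatible. Reversing the orientation of the
  line if necessary, we may assume $\|x_1-y_3\|\le1$. Then
  $e=(x_1,y_3)$ is a link, and it is compatible with $e_2$. Thus, the
  segment of $e_2$ avoids those of $e_1$, $e$, and $e_3$.

  \begin{description}
  \item[Case 1 ($c(e)>c(e_2)$):] The segment from $c(e_2)$ to $x_2$
    enters the triangle with corners $x_1$, $c(e_1)$, $c(e)$ through
    its base and meets neither of the other sides. So $x_2$ lies in
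    this triangle, and hence in the convex hull of $x_1,y_1,y_3$. The
    convex function $z\mapsto\|z-y_1\|+\|z-y_3\|$ is at most $2$ at
    these three points. It exceeds $2$ at $x_2$, a contradiction.
  \item[Case 2 ($c(e)<c(e_2)$):] In the same way, $y_2$ lies in the
    triangle with corners $y_3$, $c(e)$, $c(e_3)$, and hence in the
    convex hull of $y_3,x_1,x_3$. Now the function
    $z\mapsto\|z-x_1\|+\|z-x_3\|$ gives the contradiction. \qedhere
  \end{description}
\end{proof}

To apply this lemma, we fix a grid of square \emph{cells} of side
length $1/2$ such that no node lies on a grid line. The nodes of a
cell are pairwise adjacent. The cells of two adjacent nodes have
indices that differ by at most $2$ in each coordinate. The
\emph{color} of the cell with index $(i,j)$ is
$(i\bmod 5,\,j\bmod 5)$. The \emph{type} of a link consists of the
color of the cell of its tail and the index difference between the
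cells of its head and its tail. There are at most $625$ types.

\begin{observation}
\label{obs:types}
  Links of the same type with tails in different cells are compatible.
\end{observation}

Indeed, the cells of the two tails differ by at least $5$ in some
coordinate. So the cell of each head differs by at least $3$ from the
cell of the other tail.

\begin{lemma}
\label{lem:oneround}
  Given a set of links, one can compute in polynomial time a feasible
  subset whose size is at least $1/625$ times the maximum.
\end{lemma}

\begin{proof}
  For each ordered pair of cells, we compute a largest feasible subset
  of the given links from the first cell to the second. If the cells
  coincide, this is at most one link. Otherwise, a grid line separates
  them, and by Lemma~\ref{lem:order} we need a longest chain in a
  partial order. By Observation~\ref{obs:types}, the union of these
  subsets over all pairs of one type is a largest feasible subset of
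  that type. We return the best of these unions.
\end{proof}

\section{An Approximation Algorithm}
\label{sec:algorithm}

\subsection{Seeding}

Let $S$ be a set with at most $q$ nodes in each cell, and suppose that
each cell meeting $S$ contains an informed node. Then $S$ can be
informed in $25q$ rounds by links inside the cells. In each round, we
pick one color and use one link in each cell of this color. We call
this \emph{seeding} $S$.

\begin{lemma}
\label{lem:init}
  One can compute in polynomial time a schedule of $O(R)$ rounds that
  informs a node in every nonempty cell.
\end{lemma}

\begin{proof}
  Call two cells adjacent if they contain adjacent nodes. A
  breadth-first search from the cell of $s$ has depth at most $R$.
  Suppose that each cell of level $i-1$ contains an informed node. For
  each cell of level $i$, choose one link that enters it from level
  $i-1$. A cell contains at most $24$ of the tails, so they can be
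  seeded in $O(1)$ rounds. Chosen links of the same type have their
  tails in different cells. Thus, $625$ further rounds suffice to use
  all of them.
\end{proof}

Seeding all other nodes at this point gives the known bound of
$O(R+\Delta)$.

\subsection{Growing the Informed Set}

Algorithm~\ref{alg:main} seeds only a sample of the nodes and
continues greedily from there. It works in phases, each of which
informs at least an eighth of the set $U$ of uninformed nodes. In a
\emph{greedy round}, we apply Lemma~\ref{lem:oneround} to all links
from informed to uninformed nodes and use the resulting set.

The samples are defined as follows. Let $f\le|U|$ be a power of two.
We split the nodes of $U$ in each cell into as few \emph{lists} of
length at most $f$ as possible, with positions numbered from $0$. The
lists get distinct names $x$ from a field $\FF$ of characteristic two
with $n\le|\FF|<2n$. For $\xi,\xi'\in\FF$, the sample $S(f,\xi,\xi')$
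takes from each list $x$ the node, if there is one, whose position is
given by the first $\log_2 f$ bits of $\xi x+\xi'$. For uniformly
random $\xi,\xi'$, these positions are uniform and pairwise
independent.

\begin{algorithm}
\DontPrintSemicolon
inform a node in every nonempty cell by Lemma~\ref{lem:init}\;
\While{the set $U$ of uninformed nodes is nonempty}{
  \For{all powers of two $f\le|U|$ and all $\xi,\xi'\in\FF$}{
    starting from the current state, simulate seeding $S(f,\xi,\xi')$\;
    simulate greedy rounds until at least $|U|/8$ nodes of $U$ are informed\;
  }
  append the shortest of the simulated sequences to the schedule\;
}
\caption{Aggregation scheduling in reversed time}
\label{alg:main}
\end{algorithm}

\begin{theorem}
\label{thm:algorithm}
  Algorithm~\ref{alg:main} computes in polynomial time a complete
  schedule of length
  \[
  O\left(R+\min\left\{\sqrt{\Delta\cdot\OPT}\,\log(R+1),\
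  \sqrt{n\cdot\OPT}\right\}\right).
  \]
  Its approximation ratio is $O(\min\{\sqrt\Delta,\sqrt{n/\log n}\})$.
\end{theorem}

\begin{proof}
  The graph is connected, so every greedy round informs a new node.
  Hence, the running time is polynomial. We first analyze one
  iteration of the while loop.

  \begin{lemma}
  \label{lem:phase}
    A phase that starts with $u$ uninformed nodes takes
    $O(\sqrt{d\cdot\OPT})$ rounds, where $d=\min\{u,\Delta\}$.
  \end{lemma}

  \begin{proof}
    Each cell contains at most $d$ uninformed nodes, so seeding a
    sample takes at most $25\lceil d/f\rceil$ rounds. If $d\le\OPT$,
    the choice $f=1$ seeds all of $U$ within the claimed bound.
    Otherwise, let $f$ be the largest power of two not exceeding
    $\sqrt{d/\OPT}$.

    Take the tree of an optimal reduced schedule and a depth-first
    tour, which traverses each of its edges twice. Order $U$ by the
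    times of first visit, and form
    $\lfloor u/f\rfloor\ge u/(2f)$ disjoint \emph{groups} of $f$
    consecutive nodes. To a group we assign the part of the tour
    between the first visits of its first and its last node. Each
    edge of the tree occurs in at most two of these parts.

    A random sample contains a given node of $U$ with probability
    $1/f$ and two given nodes with probability at most $1/f^2$. So it
    meets a given group with probability at least
    $1-\binom f2/f^2\ge1/2$. We fix a sample that meets at least
    $u/(4f)$ groups and consider the greedy rounds that follow it.

    As long as fewer than $u/8$ nodes of $U$ are informed, fewer than
    $u/(8f)$ groups are entirely informed. So at least $u/(8f)$ groups
    contain both an informed and an uninformed node. The part of the
    tour assigned to such a group has an edge with exactly one
    informed endpoint. This gives at least $u/(16f)$ distinct tree
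    edges, which we direct away from their informed endpoints. Each of
    the resulting links belongs to a round of the optimal schedule or
    to the reversal of such a round. Thus, at least $u/(32f\,\OPT)$ of
    them form a feasible set. By Lemma~\ref{lem:oneround}, the greedy
    round informs at least $u/(20000f\,\OPT)$ nodes.

    It follows that there are at most $2500f\,\OPT$ greedy rounds. The
    length of the phase is at most
    $25\lceil d/f\rceil+2500f\,\OPT=O(\sqrt{d\cdot\OPT})$.
  \end{proof}

  Each phase reduces $u$ to at most $7u/8$. Summing
  Lemma~\ref{lem:phase} with $d\le u$ bounds the total length of all
  phases by $O(\sqrt{n\cdot\OPT})$. It also bounds the total length of
  the phases with $u\le\Delta$ by $O(\sqrt{\Delta\cdot\OPT})$. There
  are at most $(4R+1)^2$ nonempty cells, so the first phase has
  $u\le(4R+1)^2\Delta$. Hence, only $O(\log(R+1))$ phases have
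  $u>\Delta$, and each takes $O(\sqrt{\Delta\cdot\OPT})$ rounds.
  Together with Lemma~\ref{lem:init}, this proves the bound on the
  length.

  The ratio follows from Observation~\ref{obs:reverse}, which gives
  $R\le\OPT$, $\log(R+1)=O(\sqrt{\OPT})$, and $\log_2 n\le\OPT$.
\end{proof}

\section{Hardness Results}
\label{sec:hardness}

\subsection{Label Cover}

An instance $\Gamma$ of Label Cover consists of a bipartite multigraph
with edge set $E$, an alphabet $\Sigma=[\sigma]$ with $\sigma\ge2$,
and a relation $C_e\subseteq\Sigma\times\Sigma$ for each edge. A
labeling assigns an element of $\Sigma$ to each vertex. It satisfies
$e$ if the labels of the left and the right endpoint form a pair in
$C_e$. The value $\val(\Gamma)$ is the largest fraction of edges
satisfied by a labeling. The size of $\Gamma$ is $|E|+\sigma$.

An instance with an empty relation cannot have value $1$, so we assume
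that all relations are nonempty. A random labeling then shows
$\val(\Gamma)\ge\sigma^{-2}$. We prove the following reduction.

\begin{theorem}
\label{thm:reduction}
  There is a constant $C$ and a deterministic polynomial-time
  algorithm that maps each Label Cover instance $\Gamma$ to an
  instance of MLAS and a number $T_0$ such that
  \begin{enumerate}
  \item $\OPT\le C\,T_0$ if $\val(\Gamma)=1$, and
  \item $\OPT\ge T_0/\bigl(120\sqrt{\val(\Gamma)}\bigr)$ in all cases.
  \end{enumerate}
\end{theorem}

We call an instance \emph{matched} if each side is a copy of $\ZZ_k$
and the edges are partitioned into perfect matchings, numbered from
$1$ to $D$.

\begin{lemma}
\label{lem:matched}
  Each instance $\Gamma$ can be turned in polynomial time into a
  matched instance $\Gamma'$ with
  $\val(\Gamma)\le\val(\Gamma')\le4\,\val(\Gamma)$.
\end{lemma}

\begin{proof}
  Let $k=|E|$, and let both sides of $\Gamma'$ be copies of $E$. Let
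  $\rho$ be a permutation of $E$ whose cycles are the sets of edges
  with a common left endpoint. Define $\rho'$ in the same way for
  right endpoints. For all $t,t'\in[k]$ and $e\in E$, we join the left
  vertex $\rho^t(e)$ to the right vertex $(\rho')^{t'}(e)$ by an edge
  with relation $C_e$. Each pair $(t,t')$ yields a perfect matching.

  Given a labeling of $\Gamma$, we give the left and the right copy of
  $e$ the labels of the left and the right endpoint of $e$. This
  satisfies the same fraction of edges in $\Gamma'$.

  Given a labeling of $\Gamma'$, each vertex of $\Gamma$ independently
  picks a random incident edge and takes the label of its copy on the
  corresponding side. Fix an edge $e$ whose endpoints have degrees $d$
  and $d'$. Each possible pair of picks of these endpoints has
  probability $1/(dd')$. For random $t,t'\in[k]$, it equals
  $(\rho^t(e),(\rho')^{t'}(e))$ with probability at most
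  $\lceil k/d\rceil\lceil k/d'\rceil/k^2\le4/(dd')$. So $e$ is
  satisfied with probability at least a quarter of the satisfied
  fraction among the $k^2$ edges derived from it.
\end{proof}

From here to the end of Section~\ref{sec:soundness}, $\Gamma$ is a
matched instance and $\varepsilon=\val(\Gamma)\ge\sigma^{-2}$.

\subsection{Tokens}
\label{sec:tokens}

The nodes of our network will be grouped into \emph{tokens}. Each
token is responsible for three edges of $\Gamma$, which should behave
like independent random edges.

Let $\Omega=(\ZZ_k\times[D])^3$. For $i\in\ZZ_k$ and
$\omega=((z_1,c_1),(z_2,c_2),(z_3,c_3))\in\Omega$, let
$\mathbf e(i,\omega)$ be the triple of edges whose $j$th entry is the
edge of matching $c_j$ with left endpoint $i+z_j$. For fixed $i$ and
uniformly random $\omega$, these three edges are independent and
uniform.

We choose a prime $p$ with $|\Omega|\le p\le2|\Omega|$ and a map
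$\psi\colon\FF_p\to\Omega$ that takes each value at most twice. Let
$m$ be the smallest power of $p$ with
\begin{equation}
\label{eq:m}
  m\ge(48\,p\,\sigma^{10})^2 ,
\end{equation}
and let $P=\FF_p^{\log_p m}$, equipped with the standard bilinear form
$\langle\cdot,\cdot\rangle$. A token is a triple
$\tau=(a,b,i)\in P\times P\times\ZZ_k$, so there are $N=m^2k$ tokens.
The edges of $\tau$ are
\[
(e_1,e_2,e_3)=\mathbf e\bigl(i,\psi(\langle a,b\rangle)\bigr).
\]
We extend this sequence to all integer indices by $e_{j+3}=e_j$. The
left and the right endpoint of $e_j$ are denoted by $u_j$ and $v_j$.
The token will always be clear from the context. For fixed $a$, $b$,
and $j$, both $i\mapsto u_j$ and $i\mapsto v_j$ are bijections. We
record this for later use.

\begin{observation}
\label{obs:token}
  For each $j$, a token is determined by $(a,b,u_j)$, and also by
  $(a,b,v_j)$.
\end{observation}

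A \emph{key} is an element of $P\times\ZZ_k\times\Sigma$. Its last
entry is its \emph{label}. Two sets $A$ and $B$ of keys \emph{serve}
the token $(a,b,i)$ if for each $j\in\{1,2,3\}$ there is a pair
$(\alpha,\beta)\in C_{e_j}$ with $(a,u_j,\alpha)\in A$ and
$(b,v_j,\beta)\in B$. The next lemma holds no matter how unevenly the
keys are distributed. This is the reason for using three edges per
token.

\begin{lemma}
\label{lem:serve}
  Any sets $A$ and $B$ of keys serve at most
  $12\,\varepsilon|A||B|/k+6kp\,\sigma^4m^{3/2}$ tokens.
\end{lemma}

\begin{proof}
  Let $A_a(u)$ be the number of labels $\alpha$ with
  $(a,u,\alpha)\in A$. Set $\mu_a(u,\alpha)=1/A_a(u)$ for these labels
  and $\mu_a(u,\alpha)=0$ for all others. Define $B_b(v)$ and
  $\nu_b(v,\beta)$ from $B$ in the same way. For a triple $\mathbf e$
  of edges $e_j$ with endpoints $u_j,v_j$, let
  \[
  F_{\mathbf e}(a,b)=\sum_{(j,j',j'')}\ \sum_{(\alpha,\beta)\in C_{e_j}}
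  \bigl(\mu_a(u_j,\alpha)\,A_a(u_{j'})\bigr)\cdot
  \bigl(\nu_b(v_j,\beta)\,B_b(v_{j''})\bigr),
  \]
  where $(j,j',j'')$ ranges over the six permutations of $(1,2,3)$. We
  need three properties of this nonnegative function.

  First, if the token $(a,b,i)$ with edges $\mathbf e$ is served, then
  $F_{\mathbf e}(a,b)\ge1$. To see this, choose $j'$ to maximize
  $A_a(u_{j'})$. Among the other two indices, choose $j''$ to maximize
  $B_b(v_{j''})$, and let $j$ be the last one. For a pair
  $(\alpha,\beta)$ that witnesses the condition for $j$, both factors
  are at least $1$.

  Second, for three independent uniform edges we have
  \begin{equation}
  \label{eq:expect}
    \mathbf E_{\mathbf e}\Bigl[\sum_{a,b\in P}F_{\mathbf e}(a,b)\Bigr]
    \le 6\,\varepsilon\,\frac{|A|}{k}\cdot\frac{|B|}{k}.
  \end{equation}
  Indeed, for fixed $a$ and $b$, the values $\mu_a$ and $\nu_b$
  describe a random partial labeling of $\Gamma$. So the expectation
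  of $\sum_{(\alpha,\beta)\in C_{e_j}}\mu_a(u_j,\alpha)\nu_b(v_j,\beta)$
  is at most $\varepsilon$. The vertices $u_{j'}$ and $v_{j''}$ are
  uniform, and they are independent of $e_j$ and of each other. Now
  \eqref{eq:expect} follows from $\sum_{a,u}A_a(u)=|A|$ and
  $\sum_{b,v}B_b(v)=|B|$.

  Third, for every triple $\mathbf e$ and every $c\in\FF_p$,
  \begin{equation}
  \label{eq:lindsey}
    \sum_{a,b:\ \langle a,b\rangle=c}F_{\mathbf e}(a,b)
    \le\frac1p\sum_{a,b\in P}F_{\mathbf e}(a,b)+6\sigma^4m^{3/2}.
  \end{equation}
  Here we use that $F_{\mathbf e}$ is a sum of at most $6\sigma^2$
  products $\varphi(a)\chi(b)$ with
  $\varphi,\chi\colon P\to[0,\sigma]$. If $\zeta$ is a primitive $p$th
  root of unity, then
  \[
  \sum_{a,b:\ \langle a,b\rangle=c}\varphi(a)\chi(b)
  =\frac1p\sum_{t\in\FF_p}\zeta^{-tc}
  \sum_{a,b\in P}\zeta^{t\langle a,b\rangle}\varphi(a)\chi(b).
  \]
  The term $t=0$ gives the main term of \eqref{eq:lindsey}. For
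  $t\ne0$, the matrix $(\zeta^{t\langle a,b\rangle})_{a,b}$ has
  orthogonal rows of length $\sqrt m$. So the inner sum has absolute
  value at most $\sqrt m\,\|\varphi\|_2\|\chi\|_2\le\sigma^2m^{3/2}$.

  By the first and the third property, the number of served tokens is
  at most
  \[
  \sum_{i\in\ZZ_k}\sum_{c\in\FF_p}\ \sum_{a,b:\ \langle a,b\rangle=c}
  F_{\mathbf e(i,\psi(c))}(a,b)
  \le\sum_{i\in\ZZ_k}\frac1p\sum_{c\in\FF_p}\sum_{a,b\in P}
  F_{\mathbf e(i,\psi(c))}(a,b)+6kp\,\sigma^4m^{3/2}.
  \]
  For random $c$, each $\omega\in\Omega$ equals $\psi(c)$ with
  probability at most $2/|\Omega|$. Thus, for each of the $k$ values
  of $i$, the average over $c$ is at most twice the bound in
  \eqref{eq:expect}.
\end{proof}

\subsection{The Network}
\label{sec:network}

We set
\[
g=\sigma^3,\qquad K=6g^2,\qquad L=2K+2,\qquad T_0=gmk .
\]
The network consists of \emph{sites} numbered from $1-m$ to $L$. For
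$1-m<h\le L$, \emph{hop} $h$ leads from site $h-1$ to site $h$, and we
call this direction \emph{forward}. The hops $2,4,\dots,L$ are
\emph{horizontal}, and all other hops are \emph{vertical}.

Each node belongs to one site and one token. It is described by two
keys, its \emph{column} and its \emph{row}. The token $(a,b,i)$ has
the following nodes, where $j$ ranges over $[K+1]$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
  site & column & row & one node for each\\ \hline
  $h\le0$ & $(a,u_0,1)$ & $(b,v_0,1)$ & (single node)\\
  $2j-1$ & $(a,u_j,\alpha)$ & $(b,v_{j-1},\beta)$ &
    first entry $\alpha$ of a pair in $C_{e_j}$ and $\beta\in\Sigma$\\
  $2j$ & $(a,u_j,\alpha)$ & $(b,v_j,\beta)$ & $(\alpha,\beta)\in C_{e_j}$
\end{tabular}
\end{center}
Thus, the positive even sites test constraints, and the positive odd
sites switch from one constraint to the next. The sites $h\le0$ form a
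\emph{lead-in}, which provides enough room to get all tokens started
quickly. The sink is an arbitrary node of site $1-m$. By
Observation~\ref{obs:token}, no two nodes of a site agree in both
column and row.

To place the nodes, we identify $P$ with $\{0,\dots,m-1\}$ and $\ZZ_k$
with $\{0,\dots,k-1\}$. We then identify the key $(a,u,\alpha)$ with
the number
\[
3a+\frac{u\sigma+\alpha}{k\sigma}\in[0,3m].
\]
Distinct keys differ by at least $1/(k\sigma)$. Two keys differ by at
most $1$ if and only if their first entries agree. Let
\[
\lambda=100\,m^2k\sigma,\qquad \Lambda=\lambda-\frac1{4\lambda},\qquad
r=\lambda+\frac1{4\lambda},\qquad\text{so that}\quad r^2=\Lambda^2+1 .
\]
Site $h$ has an origin $o_h$. We put $o_0=(0,0)$ and let
$o_h-o_{h-1}$ be $(\Lambda,0)$ for horizontal hops and $(0,\Lambda)$
for vertical hops. A node of site $h$ is placed at
$o_h+(\text{column},\text{row})$, and the transmission range is $r$.
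Dividing all coordinates by $r$ gives an instance with unit range and
rational coordinates. It has at most $(m+L)N\sigma^2$ nodes and can be
computed in polynomial time.

For a node $x$ at either end of hop $h$, let $\kappa_h(x)$ be its
column if the hop is horizontal and its row if the hop is vertical.

\begin{lemma}
\label{lem:adjacent}
  Nodes of the same site are adjacent. Nodes of sites whose numbers
  differ by at least $2$ are not adjacent. A node $x$ of site $h-1$
  and a node $y$ of site $h$ are adjacent if and only if
  \begin{enumerate}
  \item $\kappa_h(y)<\kappa_h(x)$, or
  \item $\kappa_h(y)=\kappa_h(x)$ and both belong to the same token.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Distances within a site are at most $3\sqrt2\,m<r$. If the site
  numbers differ by at least $2$, the coordinate sums differ by at
  least $2\Lambda-6m$. The distance is then at least
  $(2\Lambda-6m)/\sqrt2>r$.

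  In the remaining case, let $\delta=\kappa_h(y)-\kappa_h(x)$, and let
  $\eta$ be the difference between the other two keys. Then
  $\|x-y\|^2=(\Lambda+\delta)^2+\eta^2$ with $|\delta|,|\eta|\le3m$.
  If $\delta>0$, this is at least $\Lambda^2+2\Lambda/(k\sigma)>r^2$.
  If $\delta<0$, it is at most
  $\Lambda^2-\Lambda/(k\sigma)+9m^2<r^2$.

  If $\delta=0$, the nodes are adjacent exactly if $|\eta|\le1$, that
  is, if their tokens agree in both $a$ and $b$. By the table, the
  second entry of $\kappa_h$ is the same function of the token at both
  ends of the hop. It is $u_j$ for $h=2j\ge2$, it is $v_j$ for
  $h=2j+1\ge3$, and it is $v_0$ for $h\le1$. So by
  Observation~\ref{obs:token}, agreement in $a$ and $b$ means that the
  tokens are equal.
\end{proof}

We call a link \emph{proper} if its endpoints are adjacent for the
second reason, regardless of its direction. A proper link thus has a
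token and a key, namely the common value of $\kappa_h$. All other
links, including those within a site, are \emph{improper}. As the
relations are nonempty, every hop is crossed by a proper link. Hence,
the graph is connected.

\begin{lemma}
\label{lem:hop}
  Consider a set of at least two links that cross the same hop in the
  same direction. It is feasible if and only if all of its links are
  proper, have the same key, and have pairwise different tokens.
\end{lemma}

\begin{proof}
  By reversal, we may assume that the links cross hop $h$ forward. If
  $(x,y)$ and $(x',y')$ are compatible, Lemma~\ref{lem:adjacent} gives
  \[
  \kappa_h(y)\le\kappa_h(x)\le\kappa_h(y')\le\kappa_h(x')\le\kappa_h(y).
  \]
  So all four keys are equal, and both links are proper. By the same
  lemma, two proper forward links with the same key are compatible
  exactly if their tokens differ.
\end{proof}

\subsection{Satisfiable Instances}

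\begin{lemma}
\label{lem:complete}
  If $\varepsilon=1$, then $\OPT=O(T_0)$.
\end{lemma}

\begin{proof}
  A \emph{step} specifies for each $h$ a feasible set of links whose
  endpoints belong to sites $h-1$ and $h$. By
  Lemma~\ref{lem:adjacent}, a step can be carried out in three rounds,
  one for each residue of $h$ modulo $3$. So it suffices to count
  steps.

  \begin{description}
  \item[Stage 1 (lead-in):] The nodes of a token in the lead-in form a
    path of proper links, all with the same key $(b,v_0,1)$. Following
    the path of the sink's token, we inform one node in each site
    $h\le0$ within $m$ steps. Next, for all $b\in\{0,\dots,m-1\}$ in
    parallel, we use links within site $-b$ to inform the nodes of the
    $mk$ tokens with second entry $b$. This takes $mk$ steps. Now
    each token has an informed node on its path.

    Number the keys of the form $(b,v,1)$ by $q\in[mk]$. In step
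    $q+h+m$ of a forward sweep, hop $h\le0$ uses all proper forward
    links with key number $q$. These sets are feasible by
    Lemma~\ref{lem:hop}, and the links of each path are used in
    consecutive steps. After this sweep and an analogous backward
    sweep, the whole lead-in is informed. The stage takes $O(mk)$
    steps.

  \item[Stage 2 (correct labels):] Fix a labeling that satisfies all
    edges, with labels $\alpha^*(u)$ on the left and $\beta^*(v)$ on
    the right. In each site $h\ge1$, a token has one \emph{correct}
    node. Its labels are $(\alpha^*(u_j),\beta^*(v_j))$ in site $2j$
    and $(\alpha^*(u_j),\beta^*(v_{j-1}))$ in site $2j-1$, except that
    the row label in site $1$ is $1$. We also call the node of the
    token in site $0$ correct. The correct nodes of a token form a
    path of proper links.

    Split $P$ into $g$ parts of size at most $\lceil m/g\rceil$. Group
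    the tokens into $g^2$ \emph{convoys} according to the parts that
    contain $a$ and $b$. On a horizontal hop, the paths have keys of
    the form $(a,u,\alpha^*(u))$. On a vertical hop, they have keys of
    the form $(b,v,\beta^*(v))$, or $(b,v,1)$ on hop $1$. So the paths
    of one convoy use at most $k\lceil m/g\rceil$ keys on each hop. By
    Lemma~\ref{lem:hop}, the convoy can cross the hop in a period of
    $k\lceil m/g\rceil$ steps. We let convoy $q\in[g^2]$ cross hop
    $h\in[L]$ in period $q+h$. This informs all correct nodes within
    $(g^2+L)\,k\lceil m/g\rceil=O(gmk)$ steps.

  \item[Stage 3 (other labels):] Classify the proper links of a hop by
    their direction, their key, and the labels of the two remaining
    keys of their endpoints. There are at most $2mk\sigma^3=2T_0$
    classes. Each contains at most one link per token and is therefore
    feasible. Thus, we can use all proper links of the network within
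    $2T_0$ steps. We do this three times.

    Fix a token and $j\in[K+1]$, and let $\beta_0$ be the row label of
    its correct node in site $2j-2$. The first pass informs all of its
    nodes with row label $\beta_0$ in site $2j-1$. From these, the
    second pass informs all of its nodes in site $2j$. From these, the
    third pass informs all of its nodes in site $2j-1$. \qedhere
  \end{description}
\end{proof}

\subsection{Instances of Small Value}
\label{sec:soundness}

For the lower bound, we first show that improper links affect only few
tokens. The other tokens have to pass all tests in order. In a short
schedule, many of them must pass three consecutive tests during the
same short time window, and this is ruled out by
Lemma~\ref{lem:serve}.

\begin{lemma}
\label{lem:sound}
  $\OPT\ge T_0/(60\sqrt\varepsilon)$.
\end{lemma}

\begin{proof}
  Consider a reduced complete schedule of length $T$. Since
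  $1/\sqrt\varepsilon\le\sigma$, we may assume $T\le\sigma T_0$.

  In one round, at most three improper links end in a given site. At
  most one lies within the site, because its nodes are pairwise
  adjacent. At most one comes from each neighboring site, by
  Lemma~\ref{lem:hop}. Call a token \emph{clean} if none of its nodes
  in sites $1,\dots,L$ is informed by an improper link. By
  $L\le14g^2$ and \eqref{eq:m}, the number of other tokens is at most
  \[
  3LT\le42\,g^3\sigma\,mk=42\,\sigma^{10}mk\le N/2 .
  \]

  Fix a clean token $(a,b,i)$ and one of its nodes in site $L$. From
  this node, we follow the tree of the schedule towards the sink until
  we first meet site $0$. All links on the way are proper and belong
  to the token. Read in their own direction, they form a path from
  site $0$ to site $L$ with strictly increasing rounds. Each link
  changes the site number by exactly one, possibly backwards.

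  For $j\in[K]$, consider the first node of this path in site $2j+1$.
  Its predecessor lies in site $2j$, and the node before that lies in
  site $2j-1$. We call the two links between these three nodes the
  $j$th \emph{passage} of the token. They cross hops $2j$ and $2j+1$
  forward. Their keys are the column and the row of the middle node,
  so they have the form
  \begin{equation}
  \label{eq:passage}
    (a,u_j,\alpha)\quad\text{and}\quad(b,v_j,\beta)
    \qquad\text{with }(\alpha,\beta)\in C_{e_j}.
  \end{equation}
  Passage $j+1$ starts in site $2j+1$, so both of its links come after
  those of passage $j$.

  Let $W=g^2$. We cover the rounds by $W$ consecutive \emph{windows}
  of $w=\lceil T/W\rceil$ rounds each. For $\ell\in[2W]$, \emph{block}
  $\ell$ of a token consists of its passages $3\ell-2$, $3\ell-1$, and
  $3\ell$. The blocks of a token take place one after another, so at
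  most $W-1$ of them extend over more than one window. Hence, each
  clean token has at least $W$ blocks that lie within a single window.
  There are $2W^2$ combinations of a block number and a window. By
  averaging, there are a number $\ell$ and a window such that at least
  \[
  \frac{(N/2)\,W}{2W^2}=\frac{m^2k}{4g^2}
  \]
  clean tokens have their block $\ell$ within this window.

  Let $A$ be the set of keys of the proper forward links that the
  schedule uses during this window on the hops $2j$ with
  $j\in\{3\ell-2,3\ell-1,3\ell\}$. Define $B$ in the same way for the
  hops $2j+1$. By Lemma~\ref{lem:hop}, each hop contributes at most
  one key per round, so $|A|,|B|\le3w$. By \eqref{eq:passage}, $A$ and
  $B$ serve all of the tokens just counted. Lemma~\ref{lem:serve}
  yields
  \[
  \frac{m^2k}{4g^2}\le\frac{108\,\varepsilon w^2}{k}+6kp\,\sigma^4m^{3/2}.
  \]
  By \eqref{eq:m}, the last term is at most $m^2k/(8g^2)$. Therefore,
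  \[
  w\ge\frac{mk}{g\sqrt{864\,\varepsilon}}\ge\frac{mk}{30\,g\sqrt\varepsilon}\ge2 ,
  \]
  and $T\ge W(w-1)\ge Ww/2\ge gmk/(60\sqrt\varepsilon)$.
\end{proof}

Theorem~\ref{thm:reduction} follows by applying
Lemmas~\ref{lem:complete} and~\ref{lem:sound} to the instance given by
Lemma~\ref{lem:matched}.

\subsection{Lower Bounds on the Approximation Ratio}

We combine the reduction with two known results on Label Cover.

\begin{theorem}[Dinur and Steurer~\cite{Dinur2014}]
\label{thm:ds}
  For every constant $c>0$, it is \classNP-hard to decide whether a
  Label Cover instance of size $M$ has value $1$ or value at most
  $(\log M)^{-c}$.
\end{theorem}

\begin{theorem}[Arora et al.~\cite{Arora1998}, Raz~\cite{Raz1998}]
\label{thm:raz}
  There is a constant $\gamma>0$ with the following property. Given a
  3-CNF formula with $q\ge2$ clauses and an integer $t\ge1$, one can
  compute in time $q^{O(t)}$ a Label Cover instance of size
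  $q^{O(t)}$. Its value is $1$ if the formula is satisfiable and at
  most $2^{-\gamma t}$ otherwise.
\end{theorem}

\begin{theorem}
\label{thm:main}
  No polynomial-time algorithm approximates MLAS in unit disk graphs
  within a factor of
  \begin{enumerate}
  \item $\log^c n$, for any constant $c>0$, unless $\classP=\classNP$;
  \item $2^{\log^{1-\delta}n}$, for any constant $\delta\in(0,1)$,
    unless $\classNP\subseteq{\sf DTIME}(2^{\mathrm{polylog}\,n})$;
  \item $n^{c_0/\log\log n}$, for some constant $c_0>0$, unless the
    Exponential Time Hypothesis fails.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:reduction}, an algorithm with ratio less than
  $1/(120\,C\sqrt\varepsilon)$ distinguishes Label Cover instances of
  value $1$ from those of value at most $\varepsilon$. The number $n$
  of nodes is at most polynomial in the size of the instance.

  For the first claim, we use Theorem~\ref{thm:ds} with exponent
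  $2c+2$. The gap is $\Omega(\log^{c+1}M)$, while
  $\log^c n=O(\log^c M)$.

  For the other claims, we use Theorem~\ref{thm:raz}. The gap is
  $\Omega(2^{\gamma t/2})$, and $\log n=O(t\log q)$. With
  $t=\lceil\log^{1/\delta}q\rceil$, the reduction takes
  quasi-polynomial time and $\log^{1-\delta}n=o(t)$. This proves the
  second claim.

  With $t=\lceil\sqrt q\,\rceil$, we have $\log n/\log\log n=O(t)$. So
  the gap exceeds $n^{c_0/\log\log n}$ if $c_0$ is small enough and
  $q$ is large. An algorithm with this ratio would decide 3-SAT in
  time $2^{O(\sqrt q\log q)}=2^{o(q)}$. By the sparsification lemma,
  this contradicts the Exponential Time
  Hypothesis~\cite{Impagliazzo2001}.
\end{proof}

Stronger bounds for Label Cover with perfect completeness carry over
in the same way. In particular, the Projection Games
Conjecture~\cite{Moshkovitz2015} implies that MLAS is \classNP-hard to
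approximate within $n^c$ for some constant $c>0$.

\section{Open Problems}

A gap remains between Theorem~\ref{thm:main} and the ratio
$O(\sqrt{n/\log n})$ of Theorem~\ref{thm:algorithm}. We do not know
whether a polynomial lower bound follows from $\classP\ne\classNP$
alone, nor whether the exponent $1/2$ can be improved.

Our reduction needs many sites to make the tests dominate the cost of
the wrong labels. It would be interesting to determine the
approximability when all nodes lie in a region of constant size.
Finally, the reduction uses distances very close to the transmission
range. If interference reaches up to distance $1+\eta$ for a fixed
$\eta>0$, a constant ratio is possible~\cite{Wan2009}. How the best
such ratio depends on $\eta$ is open.

\end{document}
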